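\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}{\mathbin{\bar{*}}}

\title{A short proof of the sharp sumset inequality on the ternary cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Ivanisvili, Krachun and Madrid proved that
$|A+B|\ge(|A||B|)^{\log5/\log9}$ for all $A,B\subseteq\{0,1,2\}^d$, as a
consequence of a sharp inequality for sup-convolutions. We give a
self-contained proof of the functional inequality in about a page. It
consists of sorting six numbers, one polynomial identity, and one inequality
in one variable. We also include a short proof of their three-summand
inequality.
\end{abstract}

\maketitle

\section{Introduction}

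For finitely supported $f,g\colon\Z^d\to[0,\infty)$, write
\[
 (f\mc g)(n)=\max_{a+b=n}f(a)g(b),\qquad
 \|f\|_r=\Big(\sum_a f(a)^r\Big)^{1/r}.
\]
Our subject is the main theorem of Becker, Ivanisvili, Krachun and Madrid.

\begin{theorem}[{\cite[Theorem 1.1]{BIKM}}]\label{main}
Let $q=\log9/\log5$. For every $d\ge1$ and all
$f,g\colon\Z^d\to[0,\infty)$ supported on $\{0,1,2\}^d$,
\[
 \|f\mc g\|_1\ge\|f\|_q\|g\|_q .
\]
In particular, $|A+B|\ge(|A||B|)^{1/q}$ for all $A,B\subseteq\{0,1,2\}^d$.
\end{theorem}

The statement for sets is the case $f=\one_A$, $g=\one_B$. Equality holds for
$A=B=\{0,1,2\}^d$, so the exponent is best possible.

\subsection*{Previous work}
The sharp bound for two subsets of $\{0,1\}^d$ is due to Woodall \cite{W} and
to Hajela and Seymour \cite{HS}. Bourgain, Dilworth, Ford, Konyagin and
Kutzarova \cite{BDFKK} raised the problem for $\{0,\dots,m\}^d$, reduced it to
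a one-dimensional functional inequality, and proved a non-sharp bound. We know
of two proofs of Theorem~\ref{main}.

The original proof \cite{BIKM} (we refer to the arXiv version) shows that, at a
minimizer, some of the products $f(a)g(b)$ must tie. It then examines six
patterns of ties and several boundary cases. These lead to three inequalities
in two variables and four in one variable. The one-variable inequalities rely
on a further lemma, proved by applying Descartes' rule of signs to a
generalized polynomial with fourteen terms.

After partial results for larger alphabets by Hosle \cite{H} and by Hosle and
Ivanisvili \cite{HI}, Gon\c{c}alves and Radchenko \cite{GR} proved the sharp
inequality for every $m$ and any number of summands. This is the strongest
known result. They identify a maximal sum over lattice paths with a mixed
volume of polytopes, and use the Aleksandrov--Fenchel inequality together with
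a sharp inequality for a single function.

\subsection*{What is new}
Our contribution is a simpler proof of Theorem~\ref{main}. In dimension one,
normalize $\max f=\max g=1$ and merge the values of the two functions into one
list $1,1,w,x,y,z$. We show that
\begin{equation}\label{sandwich}
 \|f\|_q\|g\|_q\ \le\ 1+\frac13\sum_{t=w,x,y,z}(t+2t^2)\ \le\ \|f\mc g\|_1 .
\end{equation}
The middle expression separates the variables and ignores which value came
from which function. The left inequality therefore reduces to one variable.
The right inequality does not involve $q$ and follows from a polynomial
identity.

The proof needs no minimizers, case analysis, convex geometry or numerical
approximation. Its only tools are the AM--GM inequality, Jensen's inequality
and Rolle's theorem. Two standard ideas are shared with earlier work: the
induction on the dimension \cite{BDFKK,BIKM}, and the use of
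$|A+B|\ge|A|+|B|-1$ on level sets \cite{BIKM,MRSZ}. Both are proved below. We
do not reprove the more general theorem of \cite{GR}.

Section~\ref{sec:main} is the whole proof. Section~\ref{sec:three} is a
supplement on the other result announced in the abstract of \cite{BIKM}, and
is not needed for Theorem~\ref{main}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Below, $\sum_t$ denotes the sum of the four terms with $t=w,x,y,z$.

\begin{lemma}\label{sort}
Let $f,g\colon\Z\to[0,1]$ be supported on $\{0,1,2\}$, with
$\max f=\max g=1$. Let $1,1,w,x,y,z$ be their six values on $\{0,1,2\}$, in
nonincreasing order. Then
\[
 \|f\mc g\|_1\ge 1+w+\max(wx,y)+xy+yz .
\]
\end{lemma}

\begin{proof}
Call the list $v_0,\dots,v_5$, with $v_0$ taken from $f$ and $v_1$ from $g$.
Let $h_1\ge\dots\ge h_5$ be the values of $f\mc g$ on $\{0,\dots,4\}$.

Fix $1\le k\le5$. The entries $v_0,\dots,v_k$ are the values of $f$ on a
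nonempty set $A$ and of $g$ on a nonempty set $B$, where $|A|+|B|=k+1$. The
sets $A+\min B$ and $\max A+B$ share exactly one point, so $|A+B|\ge k$. At
each point of $A+B$, the function $f\mc g$ is at least a product $v_iv_j$ with
$i<j\le k$. Hence $h_k\ge v_{k-1}v_k$, that is,
\[
 h_1\ge1,\qquad h_2\ge w,\qquad h_3\ge wx,\qquad h_4\ge xy,\qquad h_5\ge yz .
\]
The function that does not supply $v_5$ has three values that are at least
$y$, and the other function takes the value $1$. So $h_3\ge y$ as well.
\end{proof}

\begin{lemma}\label{poly}
If $1\ge w\ge x\ge y\ge z\ge0$, then
\[
 w+\max(wx,y)+xy+yz\ge\frac13\sum_t(t+2t^2).
\]
\end{lemma}

\begin{proof}
Put $\kappa=2-3x+wx+y$. Since $x^2\le wx+y\le2x$, we have
$0\le(1-x)(2-x)\le\kappa\le2$. Thus $3\max(wx,y)\ge(3-\kappa)wx+\kappa y$. The
lemma now follows from the identity
\begin{multline*}
 3w+(3-\kappa)wx+\kappa y+3xy+3yz-\sum_t(t+2t^2)\\
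 =(1-w)\big[(w-x)(2+x^2)+x(1-x)^2\big]+(y-z)(1-y+2z),
\end{multline*}
whose right side is nonnegative. Both sides expand to
\[
 (2w-2w^2-x+wx-2x^2+3wx^2-w^2x^2)+(y-y^2+3yz-z-2z^2).\qedhere
\]
\end{proof}

The next lemma explains the choice of $t+2t^2$. Its right side is the
quadratic that agrees with the left side at $0$ and is tangent to it at $1$.

\begin{lemma}\label{scalar}
For $0\le t\le1$ we have $(1+2t^q)^{2/q}\le1+\frac43(t+2t^2)$.
\end{lemma}

\begin{proof}
Note that $3^{2/q}=5$. Also $1<q<7/5$, because $5<9$ and $9^5<5^7$. The
function
\[
 \phi(t)=\log\frac{3+4t+8t^2}{3}-\frac2q\log(1+2t^q)
\]
vanishes at $0$ and $1$, and
\[
 \phi'(t)=\frac{4P(t)}{(3+4t+8t^2)(1+2t^q)},\qquad
 P(t)=1+4t-3t^{q-1}-2t^q .
\]
Since $P''(t)=(q-1)t^{q-3}(6-3q-2qt)$ has only one positive zero, Rolle's
theorem shows that $P$ has at most three. One of them is $t=1$. Another lies
in $(1,\infty)$, because $P'(1)=7-5q>0$ and $P(t)\to-\infty$ as $t\to\infty$.
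So $\phi'$ has at most one zero in $(0,1)$. By Rolle's theorem again, $\phi$
has no zero in $(0,1)$. As $P(0)=1>0$, it is positive there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=1$. We may assume that $f$ and $g$ are nonzero and, by homogeneity,
that $\max f=\max g=1$. Take $w,x,y,z$ as in Lemma~\ref{sort}. The AM--GM
inequality, the convexity of $u\mapsto u^{2/q}$ and Lemma~\ref{scalar} give
\begin{align*}
 \|f\|_q\|g\|_q
 &\le\Big(\frac{\|f\|_q^q+\|g\|_q^q}{2}\Big)^{2/q}
  =\Big(\frac14\sum_t(1+2t^q)\Big)^{2/q}\\
 &\le\frac14\sum_t(1+2t^q)^{2/q}
  \le1+\frac13\sum_t(t+2t^2).
\end{align*}
By Lemmas~\ref{poly} and~\ref{sort}, the last expression is at most
$\|f\mc g\|_1$. This proves \eqref{sandwich} and the case $d=1$.

For $d>1$, consider the slices $f_i=f(\cdot,i)$ and $g_j=g(\cdot,j)$ on
$\Z^{d-1}$, and put $F(i)=\|f_i\|_q$ and $G(j)=\|g_j\|_q$. We have
$(f\mc g)(\cdot,i+j)\ge f_i\mc g_j$ pointwise. By induction on $d$ and the case
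$d=1$,
\[
 \|f\mc g\|_1\ge\sum_n\max_{i+j=n}\|f_i\mc g_j\|_1
 \ge\|F\mc G\|_1\ge\|F\|_q\|G\|_q=\|f\|_q\|g\|_q.\qedhere
\]
\end{proof}

\section{Supplement: the three-summand inequality}\label{sec:three}

\begin{theorem}[{\cite[Theorem 1.3]{BIKM}}]\label{three}
Let $p,p'>1$ satisfy $1/p+1/p'=1$, and define $c$ by
$2^{1/c}=p^{1/p}(p')^{1/p'}$. If $f,g,h\colon\Z^d\to[0,\infty)$ are finitely
supported and $f$ is supported on $\{0,1\}^d$, then
\[
 \|f\mc g\mc h\|_1\ge\|f\|_c\|g\|_p\|h\|_{p'} .
\]
In particular, $|V+A+B|\ge|V|^{1/c}|A|^{1/p}|B|^{1/p'}$ for all
$V\subseteq\{0,1\}^d$ and all finite $A,B\subset\Z^d$.
\end{theorem}

The proof combines known techniques. Step~1 reproves a bound of Matolcsi,
Ruzsa, Shakan and Zhelezov \cite[Theorem 11.1]{MRSZ}, using the lifting to
$\R$ from \cite{GMRSZ} and the usual level-set proof of the
Pr\'ekopa--Leindler inequality. Step~2 proves the scalar inequality asked for
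in \cite{S}. There we replace the count of roots in \cite{BIKM} by the cut
argument of Karlin and Novikoff \cite{KN}. A similar integral representation
is used for another inequality in \cite[Section 4]{HI}.

\begin{proof}
Slicing as above, the statement in dimension $d-1$ gives
\[
 \|f\mc g\mc h\|_1\ge\sum_n\max_{i+j+k=n}\|f_i\|_c\|g_j\|_p\|h_k\|_{p'},
\]
so it suffices to treat $d=1$. By reflection, homogeneity and continuity, we
may assume that $\max g=\max h=1$, $f(0)=1$ and $f(1)=e^{-s}$ with
$0<s<\infty$.

\emph{Step 1.} For $x\in\R$ with fractional part $\{x\}$, set
\[
 G(x)=e^{-s\{x\}}g(\lfloor x\rfloor),\qquad
 H(x)=e^{-s\{x\}}h(\lfloor x\rfloor),\qquad
 K(x)=e^{-s\{x\}}(f\mc g\mc h)(\lfloor x\rfloor).
\]
The carry $j=\{x\}+\{y\}-\{x+y\}$ is $0$ or $1$, and $f(j)=e^{-sj}$. Hence
$K(x+y)\ge G(x)H(y)$. For $0<t<1$, the set $\{K>t\}$ therefore contains $S+T$,
where $S=\{G^p>t\}$ and $T=\{H^{p'}>t\}$. These two sets are nonempty finite
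unions of bounded intervals. Up to finitely many points, $S+T$ contains the
disjoint translates $S+\inf T$ and $\sup S+T$, so its length is at least the
sum of their lengths. Integrating in $t$ and using the weighted AM--GM
inequality gives
\[
 \int K\ge\int G^p+\int H^{p'}
 \ge\Big(p\int G^p\Big)^{1/p}\Big(p'\int H^{p'}\Big)^{1/p'} .
\]
Evaluating the integrals, we obtain
\[
 \|f\mc g\mc h\|_1\ge C\|g\|_p\|h\|_{p'},\qquad
 C=\frac{(1-e^{-ps})^{1/p}(1-e^{-p's})^{1/p'}}{1-e^{-s}} .
\]

\emph{Step 2.} It remains to show that $C\ge\|f\|_c$. The function
$\psi(u)=su/(e^{su}-1)$ is convex on $(0,\infty)$, because
\[
 \frac{d^2}{dv^2}\,\frac{v}{e^v-1}
 =\frac{e^v(e^v+1)}{(e^v-1)^3}\Big(v-2\tanh\frac v2\Big)\ge0\qquad(v>0).
\]
We have $\frac{d}{du}\log(1-e^{-su})=\psi(u)/u$ and
$\|f\|_c^c=(1-e^{-2cs})/(1-e^{-cs})$. Therefore
\[
 \log\frac{C}{\|f\|_c}=\int_0^\infty\psi(u)\rho(u)\,\frac{du}{u},\qquad
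 \rho=\frac1p\one_{[1,p]}+\frac1{p'}\one_{[1,p']}-\frac1c\one_{[c,2c]} .
\]
The definitions of $p'$ and $c$ say that $\int\rho\,du=0$ and
$\int\rho\,du/u=0$. So subtracting an affine function from $\psi$ does not
change the integral.

The weighted AM--GM inequality gives $1<p^{1/p}(p')^{1/p'}\le2$, so $c\ge1$.
Hence $\rho$ is nonincreasing on $[c,2c]$. It is nonnegative elsewhere, so
$J=\{\rho<0\}$ is an interval, possibly empty. If $J$ has length zero, then
$\rho=0$ almost everywhere and we are done. Otherwise, let $\ell$ be the affine
function that agrees with $\psi$ at the endpoints of $J$. By convexity,
$\psi\le\ell$ on $J$ and $\psi\ge\ell$ off $J$. Thus $(\psi-\ell)\rho\ge0$, and
the integral is nonnegative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIKM} L.~Becker, P.~Ivanisvili, D.~Krachun and J.~Madrid,
\emph{Discrete Brunn--Minkowski inequality for subsets of the cube},
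Combinatorica \textbf{45} (2025), Paper No.~48; arXiv:2404.04486.

\bibitem{BDFKK} J.~Bourgain, S.~Dilworth, K.~Ford, S.~Konyagin and
D.~Kutzarova, \emph{Explicit constructions of RIP matrices and related
problems}, Duke Math. J. \textbf{159} (2011), 145--185.

\bibitem{GR} F.~Gon\c{c}alves and D.~Radchenko, \emph{Sharp lower bounds for
sumsets in hypercubes}, arXiv:2607.01458 (2026).

\bibitem{GMRSZ} B.~Green, D.~Matolcsi, I.~Z.~Ruzsa, G.~Shakan and D.~Zhelezov,
\emph{A weighted Pr\'ekopa--Leindler inequality and sumsets with quasicubes},
arXiv:2003.04077 (2020).

\bibitem{HS} D.~Hajela and P.~Seymour, \emph{Counting points in hypercubes and
convolution measure algebras}, Combinatorica \textbf{5} (1985), 205--214.

\bibitem{H} J.~Hosle, \emph{Stolarsky-type inequalities in a max-convolution
problem}, arXiv:2606.07946 (2026).

\bibitem{HI} J.~Hosle and P.~Ivanisvili, \emph{Geometric block exponents and a
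uniform mixed-alphabet sumset inequality}, arXiv:2606.25350 (2026).

\bibitem{KN} S.~Karlin and A.~Novikoff, \emph{Generalized convex
inequalities}, Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem{MRSZ} D.~Matolcsi, I.~Z.~Ruzsa, G.~Shakan and D.~Zhelezov, \emph{An
analytic approach to cardinalities of sumsets}, Combinatorica \textbf{42}
(2022); arXiv:2003.04075.

\bibitem{S} G.~Shakan, MathOverflow question 343334 (2019),
\texttt{https://mathoverflow.net/q/343334}.

\bibitem{W} D.~R.~Woodall, \emph{A theorem on cubes}, Mathematika \textbf{24}
(1977), 60--62.

\end{thebibliography}

\end{document}
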